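# A short proof of the covering criterion for exponential attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czaja and Sonner proved that an asymptotically closed semigroup on a complete metric space has a $T$-discrete exponential attractor if and only if the images of an absorbing set satisfy a covering condition. We give a short proof of the full theorem, including the dimension bound, the rate of attraction and the description of the global attractor. One set inclusion gives compactness of both attractors, the dimension bound and the structure of the exponential attractor. No result from attractor theory is used.

## 1. The theorem

Let $(V,d)$ be a metric space. All times belong to a fixed set $\mathbb T$, either $[0,\infty)$ or $\mathbb N_0$. A *semigroup* is a family of maps $S(t):V\to V$ with $S(0)=I$ and $S(t+s)=S(t)S(s)$. No continuity is assumed. The semigroup is *asymptotically closed* if, for every time $t$, every sequence $t_n\to\infty$ and every bounded sequence $(x_n)$,
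$$S(t_n)x_n\to x\ \text{ and }\ S(t+t_n)x_n\to y\quad\Longrightarrow\quad S(t)x=y.$$

Let $N(X,\varepsilon)$ be the least number of open $\varepsilon$-balls centred in $X$ that cover $X$. Put
$$\dim X=\limsup_{\varepsilon\to0^+}\frac{\ln N(X,\varepsilon)}{\ln(1/\varepsilon)},\qquad \operatorname{dist}(X,Y)=\sup_{x\in X}d(x,Y),\qquad \Lambda(X)=\bigcap_{s\ge0}\overline{\bigcup_{t\ge s}S(t)X}.$$

- A set $B$ is *absorbing* if every bounded $G$ has a time $t_G$ such that $S(t)G\subseteq B$ for all $t\ge t_G$.
- A *global attractor* is a nonempty compact set $A$ such that $S(t)A=A$ for all $t$, and $\operatorname{dist}(S(t)G,A)\to0$ as $t\to\infty$ for every bounded $G$.
- A *$T$-discrete exponential attractor* with rate $\xi>0$ is a nonempty compact set $M$ such that $S(T)M\subseteq M$, $\dim M<\infty$, and $e^{\xi t}\operatorname{dist}(S(t)G,M)\to0$ for every bounded $G$.

**Theorem 1** (Czaja–Sonner [1, Theorem 2.6]). *Let $S$ be an asymptotically closed semigroup on a complete metric space, and let $T>0$. The following are equivalent.*

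(i) *There is a $T$-discrete exponential attractor.*

(ii) *There are a nonempty bounded absorbing set $B$ and constants $k_0\in\mathbb N$, $a,b>0$, $q\in(0,1)$, $h\ge1$ such that*
$$N(S(kT)B,\,aq^k)\le bh^k\qquad\text{for all integers }k\ge k_0.\tag{C}$$

*Moreover, under* (ii) *there is a countable set $E\subseteq B$ such that $A=\Lambda(\overline E)$ is the global attractor and*
$$M=\overline E=E\cup A\subseteq B$$
*is a $T$-discrete exponential attractor. It has every rate $\xi\in(0,\frac1T\ln\frac1q)$, and $\dim M\le\log_{1/q}h$.*

## 2. Earlier proofs and what is new

Exponential attractors were introduced by Eden, Foias, Nicolaenko and Temam [2], who added forward orbits of finite sets to the global attractor. Efendiev, Miranville and Zelik [3] gave the now standard construction from nets in Banach spaces. The characterization by a covering condition is due to Pražák [5]. Czaja and Sonner [1] extended it to the form above, and theirs is the only proof in this generality that I know.

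Orbits of nets are also used by Zhao, Zhong and Zhao [7, Theorem 2.2], following [6], to build compact sets that attract at a prescribed rate. That result assumes continuity and gives no dimension bound. Both [1] and [7] work with a positively invariant absorbing set and invoke an existence theorem for the global attractor. They then use that attractor, through a case analysis on sequences, to control the limit points of the added orbits.

The contribution here is a simpler proof. It keeps three classical ingredients: forward orbits of nets, their division into an early and a late part, and the subsequence argument for attraction and invariance of a limit set (see [1, 4]). The main change is to apply the division to the *closure* of the orbits, before any global attractor is known:
$$\overline E\ \subseteq\ (\text{a finite subset of }E)\ \cup\ \overline{S(kT)B}.$$
For one $k$, this bounds the covering numbers of $\overline E$. Intersected over $k$, it identifies the points added by the closure and exhibits the future global attractor as a closed subset of a compact set. The second change is to use that each $S(kT)B$ is itself absorbing, which makes positive invariance of $B$ unnecessary.

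| Step in [1] | Here |
|---|---|
| Pass to a positively invariant absorbing set that still satisfies (C) | Not needed |
| Define sets recursively, with two inductions and a double sum | Count one $k\times k$ block |
| Prove attraction for $B$ at times $kT$, then at all times, then for all bounded sets | One substitution |
| Estimate $\dim E$ and $\dim A$ separately, then combine them | One estimate for $M$ |
| Prove $\overline E=E\cup A$ by minimality of $A$ and a case analysis on sequences | Read off from the inclusion |
| Prove a general existence theorem for global attractors [1, Theorem 2.3] | Compactness is automatic; the rest is Step 3 |

Beyond the definitions, we use only basic facts about compact metric spaces, chiefly that a complete, totally bounded space is compact.

## 3. Proof of Theorem 1

### (ii) implies (i) and the additional assertions

Write $B_k=S(kT)B$ and $r_k=aq^k$. Applying $S(kT)$ to the definition of an absorbing set gives, for every bounded $G$ and every $k\ge0$,
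$$S(t)G\subseteq B_k\qquad\text{whenever }t\ge t_G+kT.\tag{1}$$
Fix a positive integer $m\ge k_0$ with $mT\ge t_B$. For $j\ge m$, let $W_j\subseteq B_j$ be the set of centres of a cover given by (C). Thus $\#W_j\le bh^j$ and $\operatorname{dist}(\overline{B_j},W_j)\le r_j$. Define
$$E=\bigcup_{i\ge0}\ \bigcup_{j\ge m}S(iT)W_j,\qquad M=\overline E,\qquad A=\bigcap_{k\ge m}\overline{B_k}.$$
Clearly $E$ is nonempty and countable, and $S(T)E\subseteq E$.

**Step 1: the inclusion.** By (1), the set $S(iT)W_j\subseteq S((i+j)T)B$ lies in $B_k$ whenever $i+j\ge m+k$. Taking $k=0$ gives $E\subseteq B$.

For $k\ge m$, let $D_k$ be the union of the $k^2$ sets $S(iT)W_j$ with $0\le i<k$ and $m\le j<m+k$. All the other sets $S(iT)W_j$ lie in $B_k$. Since $D_k$ is finite, hence closed, we obtain
$$\boxed{\,M\subseteq D_k\cup\overline{B_k}\,},\qquad W_k\subseteq D_k\subseteq E,\qquad \#D_k\le k^2bh^{m+k}.\tag{2}$$

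**Step 2: size, structure and rate.** By (2), every point of $M$ is at distance at most $r_k$ from $D_k$. Hence
$$N(M,\varepsilon)\le k^2bh^{m+k}\qquad\text{for }\varepsilon>r_k.$$
So the closed set $M$ is totally bounded, and therefore compact. As $\varepsilon\to0$, the least admissible $k$ is $\log_{1/q}(1/\varepsilon)+O(1)$. This gives $\dim M\le\log_{1/q}h$.

By (2) again, $M\setminus E\subseteq A$. Conversely, $\operatorname{dist}(A,E)\le r_k$ for every $k\ge m$, so $A\subseteq M$. Thus $M=E\cup A$, and the closed set $A$ is compact.

For bounded $G$ and large $t$, take $k=\lfloor (t-t_G)/T\rfloor\ge m$ in (1). Then
$$\operatorname{dist}(S(t)G,M)\le r_k\le a\,q^{(t-t_G)/T-1},\tag{3}$$
which gives every rate $\xi<\frac1T\ln\frac1q$.

**Step 3: invariance.** Call a sequence $S(t_n)x_n$ *late* if $t_n\to\infty$ and $(x_n)$ is bounded. *Every late sequence has a subsequence converging to a point of $A$.* Indeed, by (3) it approaches the compact set $M$, so a subsequence converges. By (1), the limit lies in every $\overline{B_k}$.

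In particular, $A$ is nonempty. It also attracts every bounded set, since otherwise some late sequence would stay a fixed positive distance from $A$.

Let $z\in A$ and let $t$ be a time. By the definition of $A$, there are $x_n\in B$ with $S(nT)x_n\to z$. Along a common subsequence,
$$S(nT-t)x_n\to u\in A,\qquad S(nT+t)x_n\to v\in A.$$
Asymptotic closedness gives $S(t)u=z$ and $S(t)z=v$. Hence $S(t)A=A$, and $A$ is the global attractor.

It follows that $S(T)M=S(T)E\cup A\subseteq M$. Also $A=S(t_A)A\subseteq B$, so $M\subseteq B$. Finally, $A=\Lambda(A)\subseteq\Lambda(M)\subseteq A$, where the last inclusion follows from (1) with $G=M$.

### (i) implies (ii)

This is the usual argument, as in [1]. Let $M$ be a $T$-discrete exponential attractor with rate $\xi$. The set $B=\{x:d(x,M)<1\}$ is nonempty, bounded and absorbing. Choose $\chi>\dim M$, and put $q=e^{-\xi T}$ and $h=q^{-\chi}$. For all large $k$,
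$$\operatorname{dist}(S(kT)B,M)<q^k,\qquad N(M,q^k)\le h^k.$$
So at most $h^k$ open balls of radius $2q^k$ cover $S(kT)B$. Discard those that miss $S(kT)B$. Recentre each remaining ball at one of its points in $S(kT)B$, and double its radius. This gives $N(S(kT)B,4q^k)\le h^k$. ∎

## 4. Other time steps and continuous time

This section is not needed for Theorem 1. It shows that the same argument replaces two further proofs in [1], with slightly stronger statements. Part (a) below is [1, Theorem 2.10] when $\tau=T/N$ with $N\in\mathbb N$. Part (b) gives the existence, dimension and rate assertions of [1, Theorem 9.1], without the Lipschitz hypothesis imposed there when $T_1>0$.

**Proposition 2.** *Assume the hypotheses of Theorem 1 and condition* (ii).

(a) *For every time $\tau>0$ there is a $\tau$-discrete exponential attractor $M\subseteq B$ with $\dim M\le\log_{1/q}h$.*

(b) *Suppose that $\mathbb T=[0,\infty)$ and that, for some $T_2>T_1\ge0$ and $\zeta,\nu>0$,*
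$$d(S(t)x,S(t')x)\le\zeta|t-t'|^\nu\qquad(x\in B,\ \ t,t'\in[T_1,T_2]).$$
*Then there is an exponential attractor $M\subseteq B$ with $S(t)M\subseteq M$ for all $t\ge0$ and $\dim M\le\frac1\nu+\log_{1/q}h$.*

*In both cases $M$ has every rate $\xi\in(0,\frac1T\ln\frac1q)$.*

*Proof.* In case (a), let $\Gamma=\tau\mathbb N_0$. In case (b), let $\Gamma=[0,\infty)$ and enlarge $m$ so that $mT\ge t_B+T_1$. Replace $E$ and $D_k$ by
$$E=\bigcup_{s\in\Gamma}\ \bigcup_{j\ge m}S(s)W_j,\qquad D_k=\bigcup_{s\in\Gamma\cap[0,kT]}\ \bigcup_{m\le j<m+k}S(s)W_j,$$
and again put $M=\overline E$. Then $S(s)E\subseteq E$ for $s\in\Gamma$, and $W_k\subseteq D_k\subseteq E$ for $k\ge m$. By (1), $E\subseteq B$ and $E\subseteq D_k\cup B_k$.

In case (a), $D_k$ is finite with $O(k^2h^k)$ points. Steps 2 and 3 apply as before and give $S(\tau)M=S(\tau)E\cup A\subseteq M$.

In case (b), let $x\in B$, $t\ge mT$ and $0\le\delta\le T_2-T_1$. The point $y=S(t-T_1)x$ lies in $B$, so
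$$d(S(t+\delta)x,S(t)x)=d(S(T_1+\delta)y,S(T_1)y)\le\zeta\delta^\nu.$$
Since $W_j\subseteq S(jT)B$, the set $D_k$ is a union of at most $kbh^{m+k}$ continuous curves parametrized by $[0,kT]$. It is therefore closed, and again $M\subseteq D_k\cup\overline{B_k}$.

For large $k$, we have $\delta_k:=(r_k/\zeta)^{1/\nu}\le T_2-T_1$. Sample each curve at the parameters $0,\delta_k,2\delta_k,\dots$ in $[0,kT]$. The samples form a subset of $E$ with $O(k^2h^kq^{-k/\nu})$ points. This subset contains $W_k$ and comes within distance $r_k$ of every point of $D_k$, hence of every point of $M$.

Step 2 now applies with $hq^{-1/\nu}$ in place of $h$ in the covering estimate. Step 3 gives $S(t)M=S(t)E\cup A\subseteq M$ for all $t\ge0$, and $M\subseteq B$. ∎
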